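\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pf}{\noindent{\bf Proof}. }
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Morse inequalities for the entropy of stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Place a molecule at each point of the lattice $\Gamma=\Z^d$. Let its state range over a closed connected manifold $M$ of positive dimension, and let neighbours interact through a function $f$ on $M\times M$. The energy of a configuration $x\in M^\Gamma$ of this crystal is the formal sum
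$$
F(x)=\sum_{{\rm edges}\ \{\gamma,\gamma'\}} f(x_\gamma,x_{\gamma'}). \eqno{(*)}
$$
A sum over ordered pairs of neighbours only sees $f(x,y)+f(y,x)$, so we take $f$ symmetric. The configurations in which the forces on every molecule balance are the {\sl stationary states}. They form a compact shift-invariant set $S$.

Bertelson and Gromov \cite{BG} ask how the entropy of $(S,\Gamma)$ is governed by the topology of $M$ or by generic properties of $f$, and they point out that a good criterion for its positivity is lacking. Their own theorem is about finite pieces of the crystal. It bounds from below the growth of the number of critical points with energy per site near $c$ by a concave function $b(c)$, the homological entropy. They construct $b$ for tileable amenable groups and show that it takes a value at least $\log SB(M)$, where $SB(M)$ is the sum of the Betti numbers. Lopes and Sebastiani \cite{LS} give a detailed account for one-site potentials. For $d=1$, Fukaya and Tsukamoto \cite{FT} study the distribution of the critical values. Asaoka, Fukaya, Mitsui and Tsukamoto \cite{AFMT} show that the number of critical points grows exponentially for a dense set of potentials, and arbitrarily fast along subsequences for locally generic ones. Such counts do not bound the entropy of $S$ from below, since exponentially many critical points may stay close to one another at every site.\\

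In this paper we pass from counting critical points to bounding the entropy itself.

\begin{enumerate}
\item[-] {\sl The entropy is generically positive} (Theorem~\ref{generic}). For every $M$, every $d$ and every $2\le r\le\infty$, the system $(S,\Z^d)$ of the crystal $(*)$ has positive topological entropy for an open and dense set of $C^r$ potentials $f$.

\item[-] {\sl Under arbitrarily weak disorder, $b$ bounds the entropy} (Theorem~\ref{main}). Take any $C^3$ potential of finite range on any infinite amenable group, and add a random external field $\omega$, independent from site to site, with a bounded density and of amplitude as small as one wishes. Then the stationary states of energy close to $c$ carry entropy at least $b(c)$, and the set $S_\omega$ of all stationary states satisfies
$$h(S_\omega)\ \ge\ \log SB(M)\qquad\mbox{almost surely.}$$
This bound is sharp, and for degenerate potentials it can fail without the field.

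\item[-] {\sl Tileability is not needed for products} (Theorem~\ref{betti}). The function $b$ exists for every amenable group and every amenable sequence. Its maximum is exactly $\log SB(M)$, and it is strictly positive in the whole interior of the range of energies.
\end{enumerate}
The natural common strengthening of the first two statements would be the bound $h(S)\ge\log SB(M)$ for generic $f$ with no field. We do not prove this; see Section~\ref{examples}.

\section{Framework}

The manifold $M$ has dimension $m\ge1$ and is embedded in the unit ball of some $\R^p$, with the induced metric. Homology is taken over a field for which $M$ is orientable, for instance $\Z/2$. Thus $SB(M)\ge2$.

Let $\Gamma$ be a countably infinite amenable group. An {\sl amenable sequence} consists of finite sets $\Omega_i\subset\Gamma$ with $|\Omega_i\gamma\,\triangle\,\Omega_i|=o(|\Omega_i|)$ for each $\gamma$. It is {\sl two-sided} if the same holds for $\gamma\Omega_i$. The group acts on $X=M^\Gamma$ by $(\gamma x)_\beta=x_{\gamma^{-1}\beta}$.

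A {\sl potential} is a continuous function $\varphi$ on $X$ which depends only on the coordinates in a finite set $K\ni id$. The energy of a finite set $\Omega$ is
$$F_\Omega(x)=\sum_{\gamma\,:\,\gamma K\subset\Omega}\varphi(\gamma^{-1}x),\qquad x\in M^\Omega .$$
The crystal $(*)$ corresponds to $\varphi(x)=\sum_{j=1}^d f(x_0,x_{e_j})$.

If $\varphi$ is $C^1$, the gradient $G_\gamma(x)\in T_{x_\gamma}M$ of $\sum_\beta\varphi(\beta^{-1}x)$ with respect to $x_\gamma$ is a finite sum. An {\sl external field} $\omega\in(\R^p)^\Gamma$ subtracts $\sum\langle\omega_\gamma,x_\gamma\rangle$ from the energy. The stationary states then form the compact set
$$S_\omega=\{x\in X\ ;\ \omega_\gamma-G_\gamma(x)\perp T_{x_\gamma}M\mbox{ for all }\gamma\}.$$
We have $S_{\gamma\omega}=\gamma S_\omega$, and we write $S=S_0$.

For a closed set $Y\subset X$, let $N_\eta(Y,\Omega)$ be the least number of open $\eta$-balls, for the supremum metric of $M^\Omega$, which cover the projection of $Y$. Put
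$$h(Y)=\sup_{\eta>0}\ \limsup_{i\to\infty}\frac1{|\Omega_i|}\log N_\eta(Y,\Omega_i).$$
For invariant $Y$ this is the topological entropy. If $\mu$ is an invariant probability measure on pairs $(x,\omega)$, its {\sl fibre entropy} is
$$h_\mu(x|\omega)=\sup_{\cP}\ \inf_{B}\ \frac1{|B|}H_\mu(\cP^B\,|\,\omega).$$
Here $\cP$ is a finite Borel partition of $M$, the set $B\subset\Gamma$ is finite and nonempty, $\cP^B$ records the elements of $\cP$ containing the $x_\gamma$ for $\gamma\in B$, and $H$ is Shannon entropy.

\section{Homological measure of energy intervals}

It is convenient to describe the homological measure of \cite{BG} by minimax values. Let $g$ be a continuous function on a closed connected manifold $W$, orientable over our field. For $1\le j\le SB(W)$, let $c_j(g)$ be the infimum of the numbers $t$ for which $H_\star(\{g<t\})\to H_\star(W)$ has rank at least $j$. These are the {\sl spectral values} of $g$. Their basic properties are classical.

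\begin{lem}\label{spec}\mbox{}
\begin{enumerate}
\item[(a)] If $g\le g'+a$ for a constant $a$, then $c_j(g)\le c_j(g')+a$.
\item[(b)] The first spectral value is $\min g$ and the last is $\max g$.
\item[(c)] If $g$ is Morse, there are distinct critical points $w_j$ with $g(w_j)=c_j(g)$.
\item[(d)] The spectral values of $g(w)+g'(w')$ on $W\times W'$ are, with multiplicity, the sums $c_j(g)+c_k(g')$.
\end{enumerate}
\end{lem}

\Pf Part (a) follows from the inclusion of sublevel sets. For (b), use the class of a point and the fact that no proper open subset carries the fundamental class.

By \cite{Ba}, the filtered Morse complex of a Morse function is a direct sum of filtered complexes, each having either one generator, or two generators and no homology. The levels of the generators are the critical values, with multiplicity. The spectral values are therefore the levels of the summands with one generator, which proves (c). Taking tensor products gives (d) for Morse functions, and (a) extends it to continuous ones.
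\cqfd

\begin{dfn}
The homological measure of an interval $I$ is
$$\beta_\Omega(I)=\#\{j\ ;\ c_j(F_\Omega)/|\Omega|\in I\}.$$
\end{dfn}

\begin{rmk}{\rm
For open $I$, Poincar\'e duality identifies $\beta_\Omega(I)$ with the rank of the cup product pairing of \cite[\S8]{BG} for the function $F_\Omega/|\Omega|$; compare \cite{LS}. The averages used in \cite{BG} differ from this function by boundary terms, which move spectral values by $o(1)$. So the function $b$ below is their sum of the Betti number entropy.
}\end{rmk}

\section{Homological entropy over amenable groups}

We replace the superadditivity of ranks, which calls for tileability, by the subadditivity of the function
$$P_\Omega(t)=\log\sum_j e^{-t\,c_j(F_\Omega)},\qquad t\in\R .$$
Two facts about amenable groups are needed.
\begin{enumerate}
\item[-] The Ornstein--Weiss lemma (\cite{OW}, \cite[Theorem 6.1]{LW}). If a nonnegative function $u$ on finite subsets is invariant, monotone and subadditive on disjoint sets, then $u(\Omega_i)/|\Omega_i|$ has a limit, the same for all amenable sequences.
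\item[-] The tiling theorem of \cite{DHZ}. For every $\eta>0$, the group $\Gamma$ is partitioned into translates of finitely many finite sets $T$ with $|TK\triangle T|<\eta|T|$.
\end{enumerate}

\begin{thm}\label{betti}
Let $\varphi$ be a potential. The limits
$$c_-=\lim\frac{\min F_{\Omega_i}}{|\Omega_i|},\qquad c_+=\lim\frac{\max F_{\Omega_i}}{|\Omega_i|},\qquad P(t)=\lim\frac{P_{\Omega_i}(t)}{|\Omega_i|}$$
exist and do not depend on the amenable sequence. The function
$$b(c)=\inf_{t\in\R}\,\bigl(P(t)+tc\bigr)$$
is continuous and concave on $[c_-,c_+]$, has maximum $\log SB(M)$, and is strictly positive on $(c_-,c_+)$. For every open interval $I$ meeting $[c_-,c_+]$,
$$\lim_{i\to\infty}\frac1{|\Omega_i|}\log\beta_{\Omega_i}(I)=\sup_I b .$$
\end{thm}

\Pf Fix $t$. Adding a constant to $\varphi$ changes $P_{\Omega_i}(t)/|\Omega_i|$ by a convergent sequence, so to prove convergence we may assume $t\varphi\ge0$. Then $tF_{\Omega\cup\Omega'}\ge tF_\Omega+tF_{\Omega'}$ for disjoint sets, and $P_\Omega(t)$ is subadditive by Lemma~\ref{spec}(a),(d). Adding a site changes the energy by at most $|K|\,\|\varphi\|_\infty$, so $P_\Omega(t)+|t|\,|K|\,\|\varphi\|_\infty|\Omega|$ is monotone and nonnegative. Hence $P(t)$ exists. The convergence is locally uniform in $t$, because the functions involved are uniformly Lipschitz.

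For $t\ge0$, Lemma~\ref{spec}(b) gives
\begin{equation}\label{ends}
0\le P_\Omega(t)+t\min F_\Omega\le|\Omega|\log SB(M),
\end{equation}
and the same holds for $t\le0$ with $\max F_\Omega$. Taking $|t|$ large shows that $c_\pm$ exist. It also follows that $b\ge0$ on $[c_-,c_+]$ and $b=-\infty$ elsewhere. Being concave and upper semi-continuous, $b$ is continuous on $[c_-,c_+]$. Since $P$ is convex, $\max b=P(0)=\log SB(M)$. Concavity then gives positivity in the interior.

At most $\exp\bigl(P_\Omega(t)+(tc+|t|\eta)|\Omega|\bigr)$ spectral values lie within $\eta|\Omega|$ of $c|\Omega|$. By compactness, the upper limit of $|\Omega_i|^{-1}\log\beta_{\Omega_i}(I)$ is at most $\sup_{\bar I}b=\sup_Ib$.

The lower bound is Cram\'er's argument. If $c_-=c_+$, all normalized spectral values eventually lie in $I$, and we are done. Otherwise fix $c\in I\cap(c_-,c_+)$, let $2a$ be its distance to $\{c_-,c_+\}$, and let $\eta>0$ be small. Intersecting $\Omega_i$ with a suitable tiling, we partition it into pieces $T$ of bounded size such that $F'=\sum_TF_T$ satisfies $|F'-F_{\Omega_i}|\le\eta|\Omega_i|$ for large $i$.

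Define $P'$ from $F'$ as $P_\Omega$ was defined from $F_\Omega$. The function $P'(t)+tc|\Omega_i|$ equals $|\Omega_i|\log SB(M)$ at $t=0$, and it is at least $a|t||\Omega_i|$ by (\ref{ends}). So it attains its minimum at some $t_i$ with $|t_i|\le t_*=a^{-1}\log SB(M)$. Give the index $j$ a probability proportional to $e^{-t_ic_j(F')}$. Then $c_j(F')$ has mean $c|\Omega_i|$. By Lemma~\ref{spec}(d) it is a sum of independent bounded variables, so its variance is $O(|\Omega_i|)$. Chebyshev's inequality yields at least
$$\exp\bigl(P'(t_i)+t_ic|\Omega_i|-o(|\Omega_i|)\bigr)\ \ge\ \exp\bigl((b(c)-t_*\eta-o(1))|\Omega_i|\bigr)$$
indices with $c_j(F')=c|\Omega_i|+o(|\Omega_i|)$. For small $\eta$ they all contribute to $\beta_{\Omega_i}(I)$, by Lemma~\ref{spec}(a). Let $\eta\to0$ and use the continuity of $b$.
\cqfd

\section{Volume of thickened fibres}

To turn a count of critical points into entropy, we must show that few of them fit in a small cube. The estimate of this section does so with constants that do not depend on the dimension. It says that a map is almost injective on such a cube, up to an error measured by the small singular values of its differential. The method of covering one scale at a time is in the spirit of Ruelle \cite{R} and Yomdin \cite{Y}.

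Cubes in $\R^N$ are closed and parallel to the axes. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the associated operator norm.

\begin{lem}\label{cube}
The set of points within Euclidean distance $\theta\delta\sqrt N$ of a cube $D$ of side $\delta$ has volume at most $\delta^Ne^{3\sqrt\theta N}$. A ball of radius $\theta\delta\sqrt N$ is covered by at most $e^{3\sqrt\theta N}$ cubes of side $\delta$.
\end{lem}

\Pf On this set the $\ell^1$-distance $d_1$ to $D$ is at most $\theta\delta N$. The first claim follows from
$$\int_{\R^N}e^{-d_1/(\delta\sqrt\theta)}=\delta^N(1+2\sqrt\theta)^N .$$
The volume in question, divided by $\delta^N$, is the mean number of cubes of a randomly translated grid which meet the ball. This gives the second claim.
\cqfd

Let $\Phi:\R^N\to\R^N$ be a $C^1$ map such that
\begin{equation}\label{lip}
\|D\Phi(y)-D\Phi(y')\|\le C\,|y-y'|_\infty .
\end{equation}
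Denote by $s_1(y),\dots,s_N(y)$ the singular values of $D\Phi(y)$, and put
$$L_\tau(y)=\sum_j\log\max(s_j(y),\tau)\ \ge\ \log|\det D\Phi(y)| .$$
For $0<\eps<1$, set $\eps_l=\eps^{(9/8)^l}$ and $r(\eps)=\sum_{l\ge0}\eps_l^{1/20}$. Note that $r(\eps)\to0$ as $\eps\to0$.

\begin{lem}\label{vol}
Let $\eps$ be small enough, depending only on $C$. Let $k\ge0$, $\delta=\eps_k^{3/2}$ and
$$\Lambda=L_{\eps_k}-72\,\bigl(L_{\eps^{1/8}}-L_{\eps_k}\bigr).$$
Then for all cubes $Q$ of side $\eps$ and $D$ of side $\delta$,
$$\int_{Q\cap\Phi^{-1}(D)}e^{\Lambda(y)}\,dy\ \le\ \delta^Ne^{r(\eps)N}.$$
\end{lem}

\Pf Let $n_l(y)$ be the number of singular values smaller than $\eps_l^{1/4}$, and let
$$\Lambda_l=L_{\eps_k}-\sum_{l\le j<k}n_j\log(1/\eps_j).$$
We show by descending induction on $l\le k$ that, for every cube $Q$ of side $\eps_l$, the set $A=Q\cap\Phi^{-1}(D)$ satisfies
\begin{equation}\label{ind}
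\int_Ae^{\Lambda_l}\le\delta^N\exp\Bigl(N\sum_{l\le j\le k}\eps_j^{1/20}\Bigr).
\end{equation}
We may assume that $A$ is not empty. For $y,y_0\in A$ and $H=D\Phi(y_0)$, condition (\ref{lip}) gives
\begin{equation}\label{taylor}
|\Phi(y)-\Phi(y_0)-H(y-y_0)|\le C\eps_l^2\sqrt N .
\end{equation}

Suppose $l=k$, and let $y_0$ maximize $L_{\eps_k}$ on $A$. Raising the singular values of $H$ to at least $\eps_k$ produces a matrix $H'$ with $\|H'-H\|\le\eps_k$ and $|\det H'|=e^{L_{\eps_k}(y_0)}$. By (\ref{taylor}), $H'(A)$ lies within distance $(C+1)\eps_k^2\sqrt N$ of a translate of $D$. Lemma~\ref{cube}, with $\theta=(C+1)\eps_k^{1/2}$, gives
$$e^{L_{\eps_k}(y_0)}\Vol(A)\le\delta^N\exp(\eps_k^{1/20}N).$$
This proves (\ref{ind}) for $l=k$.

Suppose $l<k$. Let $y_0$ minimize $n_l$ on $A$, and put $n=n_l(y_0)$. Since $\delta\le\eps_l^{27/16}$, inequality (\ref{taylor}) gives $|H(y-y_0)|\le\eps_l^{3/2}\sqrt N$ on $A$. Let $V$ be the $n$-dimensional span of the right singular vectors of $H$ with singular value below $\eps_l^{1/4}$. The component of $y-y_0$ orthogonal to $V$ has norm at most $\eps_l^{5/4}\sqrt N$. Its component in $V$ lies in a ball of radius $\eps_l\sqrt N$, which is covered by $(3\eps_l^{-1/4})^n\le\eps_l^{-n}$ balls of radius $\eps_l^{5/4}\sqrt N$. So $A$ is covered by at most $\eps_l^{-n}$ balls of radius
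$$2\eps_l^{5/4}\sqrt N=2\eps_l^{1/8}\,\eps_{l+1}\sqrt N .$$
By Lemma~\ref{cube}, it is covered by at most $\eps_l^{-n}\exp(\eps_l^{1/20}N)$ cubes of side $\eps_{l+1}$. On $A$ we have $e^{\Lambda_l}\le\eps_l^{\,n}e^{\Lambda_{l+1}}$. Summing the inductive hypothesis over these cubes proves (\ref{ind}).

It remains to check that $\Lambda\le\Lambda_0$, which we do one singular value $s$ at a time. Its contribution to $L_{\eps^{1/8}}-L_{\eps_k}$ is always nonnegative. If $s$ is counted by some $n_j$ with $j<k$, take the largest such $j$. Then $s$ contributes at most $9\log(1/\eps_j)$ to $\sum_{l<k}n_l\log(1/\eps_l)$, by summing a geometric series. It contributes at least $\log\eps^{1/8}-\log\eps_j^{1/4}\ge\frac18\log(1/\eps_j)$ to $L_{\eps^{1/8}}-L_{\eps_k}$.
\cqfd

\section{Morse inequality for the entropy}\label{morse}

Let $\rho$ be a bounded probability density on $\R^p$, supported in the ball of radius $\sigma>0$ about the origin. Let $\PP$ be the law of the field $\omega$ whose components are independent with density $\rho$.

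\begin{thm}\label{main}
Let $\varphi$ be a $C^3$ potential and let $c\in[c_-,c_+]$. There is an invariant probability measure $\mu$ on pairs $(x,\omega)$ such that $\omega$ has law $\PP$, $x\in S_\omega$ almost surely, and
$$\Bigl|\int\varphi\,d\mu-c\Bigr|\le2\sigma,\qquad h_\mu(x|\omega)\ge b(c).$$
Moreover, along any two-sided amenable sequence,
$$h(S_\omega)\ge\log SB(M)\qquad\mbox{for $\PP$-almost every }\omega .$$
\end{thm}

The stationary states are the fibres of a smooth local map, and Morse theory provides many preimages in finite volume. The situation resembles the theorem of Misiurewicz and Przytycki \cite{MP} on entropy and degree. As in their proof, a volume argument keeps the Jacobian from being too small. We write $\Ent$ for differential entropy.

\subsection{Critical points as preimages}

Let $\Omega$ be finite and $N=p|\Omega|$. Choose $\alpha>0$, with $\alpha,\alpha\sigma\le1$, so small that the normal tube of radius $2\alpha\sigma$ about $M$ is embedded. Let $U$ be the closed tube of radius $\alpha\sigma$. For $y$ near $U^\Omega$, write $y_\gamma=x_\gamma+\alpha\nu_\gamma$ with $x_\gamma\in M$ and $\nu_\gamma\perp T_{x_\gamma}M$, and set
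$$\Phi_\gamma(y)=\nabla_\gamma F_\Omega(x)+\nu_\gamma .$$
The component $\Phi_\gamma$ involves only the coordinates in $\gamma K^{-1}K$. Up to translation it is one of finitely many $C^2$ functions, and we extend each of these with compact support. The differential of the resulting map $\Phi:\R^N\to\R^N$ has a bounded number of nonzero entries in each row and column. Hence $\|D\Phi\|\le C$ and (\ref{lip}) holds, with $C\geq1$ independent of $\Omega$.

Suppose $|\omega_\gamma|\le\sigma$ for all $\gamma$. The solutions $y\in U^\Omega$ of $\Phi(y)=\omega$ correspond bijectively to the critical points $x$ of
$$F^\omega_\Omega=F_\Omega-\sum_{\gamma\in\Omega}\langle\omega_\gamma,x_\gamma\rangle,$$
with $\nu_\gamma$ the normal component of $\omega_\gamma$. If such a point $x$ is degenerate, move it along a curve $x(s)$ tangent to the kernel of the Hessian, and let $\nu_\gamma(s)$ be the normal component of $\omega_\gamma$ at $x_\gamma(s)$. Then $\Phi(y(s))-\omega=\nabla F_\Omega^\omega(x(s))=o(s)$, so $D\Phi(y)$ is singular. By Sard's theorem, for almost every $\omega$ all solutions are regular points of $\Phi$ and $F^\omega_\Omega$ is Morse.

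\subsection{A lower bound for the Jacobian}

By Theorem~\ref{betti} there are open intervals $I_i$ shrinking to $c$ such that $\beta_i=\beta_{\Omega_i}(I_i)\ge1$ and $|\Omega_i|^{-1}\log\beta_i\to b(c)$, after discarding finitely many $i$. Take $\Omega=\Omega_i$. Let $A$ be the set of regular points $y\in U^\Omega$ for which $F_\Omega(x)/|\Omega|$ is within $2\sigma$ of $I_i$, and let $J(\omega)$ be the cardinality of $A\cap\Phi^{-1}(\omega)$. Since $|F_\Omega^\omega-F_\Omega|\le\sigma|\Omega|$, Lemma~\ref{spec}(a),(c) shows that $\beta_i\le J(\omega)<\infty$ almost surely.

Given $\omega$, choose $\by$ uniformly in $A\cap\Phi^{-1}(\omega)$, and let $\bx\in M^\Omega$ be the corresponding critical point. By the area formula, $\by$ has a density $q$ with
$$-\log q(\by)=-\sum_{\gamma\in\Omega}\log\rho(\omega_\gamma)+\log J(\omega)-\log|\det D\Phi(\by)| .$$
The three terms on the right are bounded below. The left side has integrable positive part, because $\by$ stays in a cube of side $4$. So all terms are integrable, and
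\begin{equation}\label{area}
\Ent(\by)+\E\log|\det D\Phi(\by)|\ \ge\ |\Omega|\Ent(\rho)+\log\beta_i .
\end{equation}
As $\Ent(\by)\le N\log4$, the expected logarithm of the Jacobian is at least a fixed constant times $|\Omega|$. The nondecreasing functions
$$\lambda_i(\tau)=\frac1{|\Omega_i|}\,\E L_\tau(\by),\qquad0<\tau\le1,$$
are therefore bounded above and below, uniformly in $i$ and $\tau$. We pass to a subsequence along which they converge pointwise to a function $\lambda$. The limit $\lambda(0^+)$ is finite, so
$$\kappa(\eps)=p\,r(\eps)+72\bigl(\lambda(\eps^{1/8})-\lambda(0^+)\bigr)\longrightarrow0\qquad\mbox{as }\eps\to0 .$$

\subsection{Separation at a fixed scale}

Fix a small $\eps$. For $\delta=\eps_k^{3/2}$, let $\omega^\delta$ record the cubes of the $\delta$-grid of $\R^p$ which contain the $\omega_\gamma$. For a finite partition $\cP$ of $M$, let $\xi$ record the elements of $\cP$ which contain the $\bx_\gamma$.

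\begin{lem}\label{sep}
If the elements of $\cP$ are small enough, depending on $\eps$ but not on $k$, then
$$\liminf_{i\to\infty}\frac1{|\Omega_i|}H(\xi\,|\,\omega^\delta)\ \ge\ b(c)-\kappa(\eps)-\Delta(\delta),$$
where $\Delta(\delta)\to0$ as $\delta\to0$.
\end{lem}

\Pf We have $\by_\gamma=\bx_\gamma+\alpha(\omega_\gamma-\nabla_\gamma F_\Omega(\bx))$, and the gradient is Lipschitz for the supremum norm, uniformly in $\Omega$. So for fine $\cP$, each value of $(\xi,\omega^\delta)$ confines $\by$ to a set $Q\cap\Phi^{-1}(D)$ as in Lemma~\ref{vol}. Jensen's inequality and that lemma give
$$\Ent(\by\,|\,\xi,\omega^\delta)+\E\Lambda(\by)\le N\log\delta+r(\eps)N .$$
Since $\xi$ and $\omega^\delta$ are functions of $\by$,
$$\Ent(\by)=H(\omega^\delta)+H(\xi\,|\,\omega^\delta)+\Ent(\by\,|\,\xi,\omega^\delta).$$
Also $H(\omega^\delta)+N\log\delta=|\Omega|\Ent(\rho_\delta)$, where $\rho_\delta$ is obtained by averaging $\rho$ over each cube of the grid. Insert these relations in (\ref{area}) and bound $\log|\det D\Phi|$ by $L_{\eps_k}$. With $\Delta(\delta)=\Ent(\rho_\delta)-\Ent(\rho)$, we obtain
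$$\frac{\log\beta_i}{|\Omega_i|}\le\frac{H(\xi\,|\,\omega^\delta)}{|\Omega_i|}+\Delta(\delta)+p\,r(\eps)+72\bigl(\lambda_i(\eps^{1/8})-\lambda_i(\eps_k)\bigr).$$
Let $i\to\infty$. Finally, $\Delta(\delta)\to0$ because the densities $\rho_\delta$ are uniformly bounded, have uniformly bounded support, and converge to $\rho$ in $L^1$.
\cqfd

\subsection{Passage to the infinite crystal}

\noindent{\bf Proof of Theorem~\ref{main}}. Outside $\Omega_i$, extend $\bx$ by a fixed point of $M$ and $\omega$ by independent variables of density $\rho$. Let $\mu_i$ be the average over $\gamma\in\Omega_i$ of the laws of $(\gamma^{-1}\bx,\gamma^{-1}\omega)$, and let $\mu$ be a weak limit along a further subsequence. Then $\mu$ is invariant, its second marginal is $\PP$, and $|\int\varphi\,d\mu-c|\le2\sigma$. Stationarity at a given site is a closed condition whose $\mu_i$-probability tends to $1$. Hence $x\in S_\omega$ almost surely.

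The measure $\mu$ does not depend on $\eps$. Given $\eps$, choose $\cP$ as in Lemma~\ref{sep}, with boundaries of measure zero for the law of $x_{id}$. Let $B,B'\subset\Gamma$ be finite. All but $o(|\Omega_i|)$ sites of $\Omega_i$ lie in exactly $|B|$ of the sets $\gamma B$ with $\gamma\in\Omega_i$ and $\gamma(B\cup B')\subset\Omega_i$. Shearer's inequality \cite{CGFS} says that if each index lies in at least $|B|$ sets of a family, then $|B|$ times the joint entropy is at most the sum of the entropies over these sets. Apply it conditionally on $\omega^\delta$, and then use the concavity of conditional entropy:
\begin{align*}
|B|\,H(\xi\,|\,\omega^\delta)&\le\sum_\gamma H(\xi_{\gamma B}\,|\,\omega^\delta_{\gamma B'})+o(|\Omega_i|)\\
&\le|\Omega_i|\,H_{\mu_i}(\cP^B\,|\,\omega^\delta_{B'})+o(|\Omega_i|).
\end{align*}
The partitions involved have $\mu$-null boundaries, so Lemma~\ref{sep} yields
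$$H_\mu(\cP^B\,|\,\omega^\delta_{B'})\ge|B|\bigl(b(c)-\kappa(\eps)-\Delta(\delta)\bigr).$$
Let $k\to\infty$, and then let $B'$ exhaust $\Gamma$. Conditional expectations converge in both limits, and we get
\begin{equation}\label{final}
H_\mu(\cP^B\,|\,\omega)\ge|B|\bigl(b(c)-\kappa(\eps)\bigr)\qquad\mbox{for every finite }B .
\end{equation}
Letting $\eps\to0$ proves that $h_\mu(x|\omega)\ge b(c)$.

For the last assertion, choose $c$ with $b(c)=\log SB(M)$. Let $\chi(\eta)$ be the $\mu$-probability that the ball of radius $2\eta$ about $x_{id}$ meets two elements of $\cP$. It tends to $0$ with $\eta$. For fixed $\omega$, split the projection of $S_\omega$ to $M^B$ into $N_\eta(S_\omega,B)$ parts, each inside an $\eta$-ball. The part containing $x$ determines the element of $\cP$ containing $x_\gamma$, unless the event just described occurs at $\gamma$. Hence, with $H_2$ the binary entropy function,
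$$H_\mu(\cP^B\,|\,\omega)\le\E\log N_\eta(S_\omega,B)+|B|\bigl(H_2(\chi(\eta))+\chi(\eta)\log|\cP|\bigr).$$
Take $B=\Omega_i$, now along the whole sequence, and use (\ref{final}). For fixed $\eta$ the functions $|\Omega_i|^{-1}\log N_\eta(S_\omega,\Omega_i)$ are uniformly bounded, so Fatou's lemma gives $\E\,h(S_\omega)\ge\log SB(M)$. For a two-sided sequence $h(S_{\gamma\omega})=h(S_\omega)$, since changing $o(|\Omega_i|)$ sites does not affect $h$. As $\PP$ is ergodic, $h(S_\omega)$ is almost surely constant.
\cqfd

\section{Nontriviality of the entropy for generic crystals}

We return to the crystal $(*)$ on $\Z^d$, with no external field.

\begin{thm}\label{generic}
Let $d\ge1$ and $2\le r\le\infty$. Among the symmetric $C^r$ functions $f$ on $M\times M$ there is a $C^2$-open and $C^r$-dense set on which $h(S)>0$.
\end{thm}

Since the lattice is bipartite, a minimum of $f$ gives a periodic ground state. The fundamental class of $M$ forces a localized defect in this state, and distant copies of the defect can be inserted at will. The last step follows the pattern of multibump constructions for homoclinic orbits, as in S\'er\'e \cite{S}.

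For an edge $e=\{\gamma,\gamma'\}$ we write $x_e=(x_\gamma,x_{\gamma'})$, with either order. The Hessian at $x\in X$ is the bounded self-adjoint operator on the $\ell^2$-sum of the spaces $T_{x_\gamma}M$ defined by
$$\langle H_x\zeta,\zeta\rangle=\sum_e{\rm Hess}\,f(x_e)(\zeta_e,\zeta_e),$$
where ${\rm Hess}$ is the Riemannian Hessian. A stationary state $x$ is {\sl hyperbolic} if $H_x$ is invertible.

\subsection{Ground states and defects}

Let $(a,a')$ be a minimum point of $f$. If $a\ne a'$, add to $f$ a small positive multiple of
$$(|x-a|^2+|y-a'|^2)\,(|x-a'|^2+|y-a|^2).$$
If $a=a'$, use $|x-a|^2+|y-a|^2$ instead. After subtracting a constant, we may thus assume that $f\ge0$, that $f$ vanishes exactly on $Z=\{(a,a'),(a',a)\}$, and that its Hessian is positive definite there.

Let $o$ be the configuration equal to $a$ on even sites and to $a'$ on odd sites, and let $o'$ be its translate by a unit vector. Both are hyperbolic stationary states.

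Choose coordinate balls $U_a$ and $U_{a'}$ about $a$ and $a'$, disjoint if $a\ne a'$ and equal otherwise, such that $f$ is strictly convex on $U_a\times U_{a'}$. An edge $e$ is {\sl calm} for $x$ if $x_e$ lies in $U_a\times U_{a'}$ or in $U_{a'}\times U_a$. On a connected subgraph all of whose edges are calm, $x$ lies in $\prod U_{o_\gamma}$ or in $\prod U_{o'_\gamma}$.

\begin{lem}\label{defect}
There is a stationary state $u$ with $\sum_ef(u_e)<\infty$ for which some edge is not calm.
\end{lem}

\Pf Consider the energy $F_T$ on the discrete torus $T=(\Z/2n\Z)^d$, $n\ge2$. Let the coordinate at the origin run through $M$ while the others stay equal to those of $o$. This gives a nonzero class in $H_m(M^T)$, carried by $\{F_T\le E\}$ with $E=2d\max f$.

For small $\eta>0$, the set $\{F_T\le\eta\}$ lies in $\prod U_{o_\gamma}\cup\prod U_{o'_\gamma}$, which is a ball or a disjoint union of two balls. It cannot carry that class. So the gradient flow cannot push $\{F_T\le E\}$ into $\{F_T\le\eta\}$, and there is a critical point $u^n$ with $0<F_T(u^n)\le E$.

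By strict convexity, $o$ and $o'$ are the only critical points in those balls. Hence $u^n$ has an edge which is not calm, and after a translation this edge contains the origin. Lift the $u^n$ to $\Z^d$ and take a limit point $u$. It is stationary, it has energy at most $E$, and one of its edges at the origin is not calm.
\cqfd

Since $f(u_e)\to0$, the points $u_e$ tend to $Z$ as $e$ goes to infinity. So $u$ is asymptotic to $o$ or to $o'$ on each end of the lattice. There is one end if $d\ge2$, and there are two if $d=1$.

\begin{lem}\label{hyp}
There is a smooth symmetric function $w\ge0$, vanishing near $Z$, such that $u$ is a hyperbolic stationary state of $f+tw$ for all small $t>0$.
\end{lem}

\Pf For all but finitely many edges, ${\rm Hess}\,f(u_e)$ is bounded below by a positive constant. So $H_u$ is a finite rank perturbation of a positive invertible operator. Its kernel $V$ is finite-dimensional, and $H_u$ is invertible on $V^\perp$.

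Suppose $\zeta\in V$ vanishes at both ends of every edge with $u_e\notin Z$. Then
$$0=\langle H_u\zeta,\zeta\rangle=\sum_{u_e\in Z}{\rm Hess}\,f(u_e)(\zeta_e,\zeta_e),$$
and so $\zeta=0$. Since $\dim V<\infty$, there is a finite set $\mathcal E$ of edges with $u_e\notin Z$ such that no nonzero $\zeta\in V$ vanishes on all of them.

The set of all points $u_e$, with both orders, accumulates only on $Z$. We can therefore choose a symmetric $w\ge0$ which equals the squared distance to $u_e$ near $u_e$ for $e\in\mathcal E$, and which vanishes near $Z$ and near all the remaining points of that set. Then $dw(u_e)=0$ for every edge, so $u$ remains stationary. Its Hessian becomes $H_u+tW$, where $W$ is bounded and its compression $W_V$ to $V$ is positive definite. For small $t>0$ the block on $V^\perp$ is invertible, and so is the Schur complement $tW_V+O(t^2)$.
\cqfd

\subsection{Shadowing}

\begin{lem}\label{shadow}
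Let $\mathcal H$ be a finite set of hyperbolic stationary states of $f$, and let $\eps>0$. There are $R,\delta>0$ with the following property. Suppose that $\|f'-f\|_{C^2}<\delta$, and that on every cube of radius $R$ the configuration $y$ is uniformly $\delta$-close to a translate of an element of $\mathcal H$. Then $f'$ has a stationary state $x$ with $\dist(x_\gamma,y_\gamma)\le\eps$ for all $\gamma$.
\end{lem}

\Pf Choose $c>0$ such that $\|H_v\zeta\|_2\ge c\|\zeta\|_2$ for $v\in\mathcal H$. Let $H$ be the Hessian of $f'$ at $y$. Constants below depend only on $f$, $M$, $d$ and $c$. Identifying nearby tangent spaces by parallel transport, we see that for small $\delta$ we have $\|H\zeta\|_2\ge\frac c2\|\zeta\|_2$ whenever $\zeta$ is supported in a cube of radius $R-1$.

Take functions $\chi_j$ on $\Z^d$ supported in such cubes, with bounded overlap, with Lipschitz constant $O(1/R)$, and with $\sum\chi_j^2=1$. Since $H$ couples only neighbours,
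$$\|H\zeta\|_2^2\ge\tfrac12\sum_j\|H\chi_j\zeta\|_2^2-\sum_j\|[H,\chi_j]\zeta\|_2^2\ge\Bigl(\frac{c^2}8-\frac C{R^2}\Bigr)\|\zeta\|_2^2 .$$
For large $R$, the self-adjoint operator $H$ is thus invertible, with $\|H^{-1}\|\le4/c$.

We now use the argument of Combes and Thomas \cite{CT}. Conjugating $H$ by $e^{s\psi}$, where $\psi$ is a bounded $1$-Lipschitz function on $\Z^d$, changes it by $O(s)$ in norm. For a small fixed $s>0$ the conjugate therefore has inverse of norm at most $8/c$. Taking for $\psi$ a truncated distance function shows that the $(\gamma,\gamma')$ block of $H^{-1}$ is $O(e^{-s|\gamma-\gamma'|})$. Hence $H$ is invertible on $\ell^\infty$, and its inverse there has norm at most a constant $C_0$.

Write $x_\gamma=\exp_{y_\gamma}\zeta_\gamma$, and let $\Psi(\zeta)\in\ell^\infty$ be the gradient of the energy of $f'$ in these coordinates. Then $\|\Psi(0)\|_\infty=O(\delta)$ and $D\Psi(0)=H$. The second derivatives of $f$ are uniformly continuous. So there is $\eps'\le\eps$ such that, for small $\delta$, the operator $D\Psi(\zeta)-H$ has norm at most $1/(2C_0)$ on $\ell^\infty$ whenever $\|\zeta\|_\infty\le\eps'$. After decreasing $\delta$ once more, $\zeta\mapsto\zeta-H^{-1}\Psi(\zeta)$ is a contraction of this ball into itself. Its fixed point gives $x$.
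\cqfd

\subsection{Insertion of defects}

\noindent{\bf Proof of Theorem~\ref{generic}}. By Lemmas~\ref{defect} and~\ref{hyp}, an arbitrarily $C^r$-small perturbation of any given potential has the hyperbolic stationary states $o$ and $u$ described above. Call it $f$. It suffices to show that the entropy is positive on a $C^2$-neighbourhood of $f$.

Choose $\eps>0$ such that $U_a$ and $U_{a'}$ contain the balls of radius $4\eps$ about $a$ and $a'$. Take $R$ and $\delta$ from Lemma~\ref{shadow}, with $\mathcal H=\{o,u\}$. Let $\ell$ be a large even integer and $L=2\ell$. We define a pattern $v$ on the cell $[-L,L)^d$.

\begin{enumerate}
\item[-] If $u$ is asymptotic to the same ground state on all ends, we may assume after a translation that this state is $o$. Let $v$ be the restriction of $u$.
\item[-] Otherwise $d=1$, and after a translation $u$ is asymptotic to $o$ at $-\infty$ and to $o'$ at $+\infty$. Put $v_\gamma=u_{\gamma+\ell}$ for $\gamma<0$ and $v_\gamma=u_{\gamma-\ell-1}$ for $\gamma\ge0$. The first half passes from $o$ to $o'$, and the second from $o'$ back to $o$.
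\end{enumerate}
For large $\ell$, the pattern $v$ is $\delta$-close to $o$ within distance $2R$ of the boundary of the cell. In the second case it is also $\delta$-close to $o'$ within distance $2R$ of the origin. It has an edge which is not calm, so it differs from $o$ by at least $4\eps$ at some site.

Tile $\Z^d$ by the translates of the cell under $2L\Z^d$, and fill each of them with either $o$ or $v$. Every resulting configuration satisfies the hypothesis of Lemma~\ref{shadow}. So for $\|f'-f\|_{C^2}<\delta$ it is within $\eps$ of a stationary state of $f'$. Two such states differ by at least $2\eps$ at some site of each cell in which the choices differ. The stationary states of $f'$ therefore have entropy at least $(2L)^{-d}\log2$.
\cqfd

\section{Examples and remaining questions}\label{examples}

\begin{ex}{\rm (Sharpness) Suppose $M$ has a Morse function $g$ with exactly $SB(M)$ critical points, as do spheres, tori and projective spaces. Let $f(x,y)=g(x)+g(y)$. For small $\sigma$, the set $S_\omega$ is a product of sets of $SB(M)$ uniformly separated points. Hence $h(S_\omega)=\log SB(M)$, and the bound of Theorem~\ref{main} is attained.
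}\end{ex}

\begin{ex}{\rm (Role of the field) Every closed orientable surface $M$ of genus $k\ge1$ carries a smooth function $g$ with only three critical points. For $f(x,y)=g(x)+g(y)$ we get $h(S)=\log3$, whereas $SB(M)=2k+2$. So the bound $\log SB(M)$ cannot hold for all potentials in the absence of a field.
}\end{ex}

\begin{rmk}{\rm Two questions about the crystal $(*)$ remain open here. The first is whether $h(S)\ge\log SB(M)$ for generic $f$. In Section~\ref{morse}, the field supplies a single random critical point whose Jacobian is controlled at all scales at once, and we have no substitute for this when the same potential acts at every site. The second is whether $h(S)>0$ for every $f$. The proof of Theorem~\ref{generic} requires both the ground state and one defect to be hyperbolic.
}\end{rmk}

\begin{thebibliography}{xx}

\bibitem{AFMT} M. Asaoka, T. Fukaya, K. Mitsui, M. Tsukamoto, Growth of critical points in one-dimensional lattice systems. arXiv:1206.6232.

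\bibitem{Ba} S. Barannikov, The framed Morse complex and its invariants. {\sl Adv. Soviet Math.} {\bf 21} (1994), 93--115.

\bibitem{BG} M. Bertelson, M. Gromov, Dynamical Morse entropy (2004). arXiv:2406.14410.

\bibitem{CGFS} F. Chung, R. Graham, P. Frankl, J. Shearer, Some intersection theorems for ordered sets and graphs. {\sl J. Combin. Theory Ser. A} {\bf 43} (1986), 23--37.

\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\sl Comm. Math. Phys.} {\bf 34} (1973), 251--270.

\bibitem{DHZ} T. Downarowicz, D. Huczek, G. Zhang, Tilings of amenable groups. {\sl J. Reine Angew. Math.} {\bf 747} (2019), 277--298.

\bibitem{FT} T. Fukaya, M. Tsukamoto, Asymptotic distribution of critical values. {\sl Geom. Dedicata} {\bf 143} (2009), 63--67.

\bibitem{LW} E. Lindenstrauss, B. Weiss, Mean topological dimension. {\sl Israel J. Math.} {\bf 115} (2000), 1--24.

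\bibitem{LS} A. O. Lopes, M. Sebastiani, On Bertelson--Gromov dynamical Morse entropy. arXiv:1504.04705.

\bibitem{MP} M. Misiurewicz, F. Przytycki, Topological entropy and degree of smooth mappings. {\sl Bull. Acad. Polon. Sci.} {\bf 25} (1977), 573--574.

\bibitem{OW} D. Ornstein, B. Weiss, Entropy and isomorphism theorems for actions of amenable groups. {\sl J. Analyse Math.} {\bf 48} (1987), 1--141.

\bibitem{R} D. Ruelle, An inequality for the entropy of differentiable maps. {\sl Bol. Soc. Brasil. Mat.} {\bf 9} (1978), 83--87.

\bibitem{S} \'E. S\'er\'e, Looking for the Bernoulli shift. {\sl Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 10} (1993), 561--590.

\bibitem{Y} Y. Yomdin, Volume growth and entropy. {\sl Israel J. Math.} {\bf 57} (1987), 285--300.

\end{thebibliography}
\end{document}
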